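# Volatility and critical concentration of the mixed population Minority Game with real histories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the volatility of a crowded Minority Game in which agents sometimes play their worse strategy, keeping the real histories and the quenched strategies. For large memory $m$, $N\ge16^m$ agents and randomly initialized scores, we prove that the volatility of a single run, in units of $\sqrt N$, converges to an explicit function of one variable. The critical concentration of such agents obeys $1-q_c^*=\sqrt{\pi2^m/N}$ to one part in $10^4$. The prefactor law of crowd-anticrowd theory is accurate near this point, but it is not exact.

&nbsp;

The Minority Game (MG) of Challet and Zhang [1] is a standard model of competition among adaptive traders. When the number of agents $N$ far exceeds the number of histories $P=2^m$, crowds form and the volatility $\sigma$ exceeds the coin-toss value $\sqrt N/2$. Cavagna *et al.* [2] found that decision noise can reverse this. Jefferies *et al.* [3] let a concentration $q$ of agents play their worse strategy with probability $\theta\le1/2$. A crowd-anticrowd average gave them
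$$\sigma=(1-2q\theta)\,\sigma_0,\tag{1}$$
and hence a concentration $q_c^*$ below which no $\theta$ beats coin tossing. The volatility $\sigma_0$ of the basic MG is an input, which Ref. [4] places between two approximations. Coolen, Heimel and Sherrington [5] treated mixed noise levels by generating functionals, for a batch game with random histories. In the crowded phase they solved the first few time steps. Coolen [6] extended that formalism to real histories. For the basic MG with random histories, Acosta *et al.* [7] used the period-two dynamics of Ref. [8] to estimate $\sigma_0^2\approx N/4+N^2/4\pi P$. Whether real and random histories give the same volatility has been debated [9–11].

In this paper we replace Eq. (1) by a limit theorem for the dynamics, and we locate $q_c^*$ with no fitted input. We show that each history behaves as a birth-death chain with a self-consistent restoring force. The main obstacle is that real histories choose their own order of appearance. We overcome it by cutting all cycles of the de Bruijn graph at a small set of histories.

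The game has an odd number $N$ of agents with actions $\pm1$. Agent $i$ holds two independent uniform strategies $a_i,a_i'\in\{\pm1\}^P$. He plays the lower-scoring one with probability $\theta_i\in[0,1/2]$ and breaks ties by a coin toss. Let $A_t$ be the sum of the actions at turn $t$, and $b_t=\operatorname{sgn}A_t$. The history is $\mu_t=(b_{t-m},\dots,b_{t-1})$, with $\mu_0$ fixed. A strategy earns a point whenever it predicts the minority. Up to a common constant, the score of $a$ is therefore $-a\cdot x/2$, where the *tally* $x_\mu$ changes by $b_t$ whenever $\mu_t=\mu$. In the *blank start* $x(0)=0$. In the *scrambled start* the $x_\mu(0)$ are independent and equal $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. This amounts to scoring the strategies beforehand on random outcomes for a random half of the histories.

Put $\lambda_i=1-2\theta_i$ and
$$\lambda=\frac1N\sum_i\lambda_i,\qquad g=\lambda\sqrt{\frac{2N}{\pi P}},\qquad R=\frac{|x|^2}{P}.\tag{2}$$
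The population of Ref. [3] has $\lambda=1-2q\theta$. For one run of $\tau P$ turns we define
$$\sigma^2=\frac1{4\tau P}\sum_{t<\tau P}A_t^2 .\tag{3}$$
Coin tossing corresponds to $8\sigma^2/N=2$.

Our answer involves the chain
$$X_n=X_{n-1}+\operatorname{sgn}(\omega+Z_n-\kappa_nX_{n-1}),\tag{4}$$
where $\omega,Z_1,Z_2,\dots$ are independent standard normal variables. For constant $\kappa_n=k>0$ this is the up-and-down chain of Ref. [12]. Let $X$ have its stationary law given $\omega$, and put $\rho(k)=\langle X^2\rangle$, where brackets denote expectation. For $g>1$ we define $k$ and $F$ by
$$k^2\rho(k)=g^2,\qquad F(g)=1+\langle(\omega-kX)^2\rangle .\tag{5}$$
We shall see that $k$ exists and is unique. We prove two statements for $m\to\infty$ with $N\ge P^4$.

**(I)** Take the scrambled start and $\tau=\lfloor m^\gamma\rfloor$ with $\frac12<\gamma<1$. If $g$ tends to a finite limit above $1$, then
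$$8\sigma^2/N\to F(g)\quad\text{in probability.}\tag{6}$$
The same holds if the histories are instead drawn independently and uniformly.

**(II)** There are absolute constants $c,g_0>0$ with the following property. Take real histories, any start in $\{-1,0,1\}^P$ independent of the strategies, and $\sqrt m\le\tau\le e^P$. Uniformly in $g\ge g_0$, we have $8\sigma^2/N\ge cg^2>2$ with probability tending to one.

Below, "whp" means with probability tending to one, and $\Phi,\phi$ are the normal distribution function and density.

We first evaluate $F$. Define the odd function $\ell(u)=\ln[\Phi(u)/\Phi(-u)]$ and the decreasing function $M(u)=\sum_{j\ge0}\exp[-\sum_{i=1}^j\ell(u+ik)]$. Let $\eta$ be the symmetric variable, independent of $\omega$, with
$$\frac{\Pr(\eta\le u)}{\Pr(\eta>u)}=e^{\ell(u)}\frac{M(-u)}{M(u)}.\tag{7}$$
Since $M(-u)\ge M(u)$ for $u>0$, $|\eta|$ is stochastically smaller than $|Z_1|$.

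In the stationary state, let $J$ be the lower end of the bond crossed in one step. By detailed balance, $X$ equals $J$ or $J+1$ with equal probability. Also $\Pr(J=x|\omega)/\Pr(J=x-1|\omega)=e^{\ell(u)}$, where $u=\omega-kx$. Summing these ratios shows that the odds of $J\ge x$ are the right side of Eq. (7). Hence we may take $J=\lfloor V/k\rfloor$ with $V=\omega+\eta$, and
$$H(k):=k^2\rho(k)=\frac{k^2}2+2k^2\sum_{j\ge1}j\Pr(|V|>jk).\tag{8}$$
Let $f$ be the density of $V$, and $\chi(t)=e^{-t^2/2}\langle\cos t\eta\rangle$ its Fourier transform. Gaussian integration by parts gives $\langle\omega X\rangle=\sum_{j\in\mathbb Z}f(jk)$. Poisson summation then gives
$$F=g^2+2-2k\sum_{j\in\mathbb Z}f(jk)=g^2-4\sum_{n\ge1}e^{-2\pi^2n^2/k^2}\Big\langle\cos\frac{2\pi n\eta}k\Big\rangle .\tag{9}$$
With $u=\omega-kX$, stationarity of $\langle u^2\rangle$ gives $\langle u(2\Phi(u)-1)\rangle=k/2$. The function averaged here is concave in $u^2$, so
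$$k\le2s\,[2\Phi(s)-1],\qquad s=\sqrt{F-1}.\tag{10}$$
The same identity, with $|u|\le|\eta|+k$, shows that $\langle u^2\rangle\to0$ as $k\to0$. Thus $H$ is continuous, $H(0^+)=1$ and $H(\infty)=\infty$, so Eq. (5) has a root.

The root is unique because $H$ is strictly increasing, as we now show in two parts. First, $|\eta|$ increases stochastically with $k$. Define the decreasing function $w$ by $w/(1-w)=e^{-\ell}M$. Using $M(z-k)=1+e^{-\ell(z)}M(z)$ we find
$$-\partial_k\ln M(u)=\sum_{i\ge1}i\,\ell'(u+ik)\prod_{j=1}^iw(u+jk).\tag{11}$$
By Eq. (7) it suffices that this decreases in $u$, and hence that $w\ell'$ decreases. For $z\le0$, $\ell'(z)$ itself decreases, because $\phi/(1-\Phi)$ is convex [13]. For $z>0$ we have $M\le1/(1-e^{-\ell})$, so $1-w\ge1-e^{-\ell}\ge2\Phi-1$. Therefore
$$(\ln w\ell')'\le-(1-w)\ell'-z+(2\Phi-1)\ell'<0 .$$
It follows that $|\eta|$, and with it $|V|$, increases stochastically with $k$.

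Second, Eq. (8) is strictly increasing in $k$ when the law of $\eta$ is held fixed. The bound on $|\eta|$ gives $f(y)\le e^{-y^2/4}/\sqrt{2\pi}$. For $k\ge3$ this yields
$$\partial_kH\ge k\Big[1-4k\sum_{j\ge1}j^2f(jk)\Big]\ge0.49\,k .$$
For $k\le3$ we expand the rounding in $J$ as a Fourier series. With $t_n=2\pi n/k$,
$$H=\langle V^2\rangle+\frac{k^2}3+4\sum_{n\ge1}\Big[\frac{\chi}{t^2}-\frac{\chi'}t\Big]_{t_n},\qquad k\,\partial_kH=\frac{2k^2}3+4\sum_{n\ge1}\Big[\chi''-\frac{2\chi'}t+\frac{2\chi}{t^2}\Big]_{t_n}.\tag{12}$$
Since $\langle\eta^2\rangle\le1$, the last bracket has modulus at most $t^{-2}p(t)e^{-t^2/2}$, where $p(t)=t^4+2t^3+2t^2+2t+2$. The sum $\sum_np(t_n)e^{-t_n^2/2}$ is largest at $k=3$, where it is below $6$. Hence $k\,\partial_kH\ge k^2(2/3-6/\pi^2)>0$.

In the game the coefficients $\kappa_n$ will vary, so we need to control Eq. (4) for arbitrary deterministic sequences. Suppose that $|X_0|\le1$ and all $\kappa_j\ge k'>0$. If $|X_n|\ge2$, consider the last step that increased $|X|$, say step $n-i$. It started from level $|X_n|+i-1$. Hence
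$$|X_n|\le1+\max_{0\le i<n}\big(|\omega+Z_{n-i}|/k'-i\big)_+ ,\tag{13}$$
and every moment of $X_n$ is bounded uniformly in $n$ and in the sequence.

The chain also obeys a comparison principle. By symmetry fix $\omega\ge0$, and put $r=\Phi(\omega)/\Phi(-\omega)$. Log-concavity of $\Phi$ gives, for $y\ge0$,
$$\Phi(\omega-y)\ge r\,\Phi(-\omega-y),\qquad\Phi(\omega+y)\le r\,\Phi(y-\omega).\tag{14}$$
Let $\psi(x)$ be even and nondecreasing in $|x|$. Let $p_j$ be the law of $X_j$ when $X_0=0$. Put $h_j(x)=\psi_j(x+1)-\psi_j(x-1)$, where $\psi_j(x)$ is the mean of $\psi(X_n)$ given $X_j=x$. Then
$$h_{j-1}(x)=\Phi(\omega-\kappa_j(x+1))\,h_j(x+1)+\Phi(\kappa_j(x-1)-\omega)\,h_j(x-1).$$
Applying Eq. (14) term by term, forward in $j$ for $p_j$ and backward for $h_j$, gives
$$p_j(x)\ge r^xp_j(-x),\qquad|h_j(-x)|\le r^xh_j(x)\qquad(x\ge0).\tag{15}$$
At $x=0$ the backward step reads $h_{j-1}(0)\ge h_j(1)[\Phi(\omega-\kappa_j)-r\Phi(-\omega-\kappa_j)]\ge0$. Consequently, for $X_0=0$,
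$$\frac{\partial\psi_0(0)}{\partial\kappa_j}=-\sum_{x>0}x\big[\phi(\omega-\kappa_jx)p_{j-1}(x)h_j(x)-\phi(\omega+\kappa_jx)p_{j-1}(-x)h_j(-x)\big]\le0.\tag{16}$$

This has three consequences for a chain with the scrambled start and all $\kappa_j$ in a fixed compact interval of $(0,\infty)$.

(a) If all $\kappa_j\ge k'$, then $\langle X_n^2\rangle\le\rho(k')$, and $\Pr(|X_n|=1)$ is at least its stationary value at $k'$.

(b) If the last $n'$ coefficients are at most $k'$, then $\langle X_n^2\rangle\ge\rho(k')-o(1)$ as $n'\to\infty$.

(c) If the last $n'$ coefficients are within $\epsilon$ of the root $k$ of Eq. (5), then $\langle(\omega+Z_n-\kappa_nX_{n-1})^2\rangle\to F$ as $\epsilon\to0$ and then $n'\to\infty$.

The limits are uniform in the other coefficients. To prove them, let $X'$ use the same noise as $X$, but with an initial value $\pm1$ replaced by $\operatorname{sgn}(\omega+Z_0)$ for a fresh normal $Z_0$. The start of $X'$ is what a chain reaches from $0$ after an even or odd number of steps with $\kappa=\infty$. So Eq. (16) applies to $X'$.

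For (a), $h_0(0)\ge0$ gives $\langle\psi(X_n)\rangle\le\langle\psi(X_n')\rangle$ in each parity class. Lower all coefficients to $k'$, including those of the preliminary steps, and let the number of preliminary steps grow. The two parity classes have equal weight, so together they converge to the stationary law. Now take $\psi=x^2$, and $\psi=\mathbf 1(|x|\ge3)$ on the odd class.

For (b), raise the last $n'$ coefficients to $k'$ and the earlier ones to $\infty$. This proves the claim for $X'$. The gap $|X_j-X_j'|$ is $0$ or $2$ and never grows. When $|\omega|,|X_j|\le K$, it closes at the next step with probability at least some $c_K>0$. Thus
$$\Pr(X_n\ne X_n')\le\sup_j\Pr(\max(|\omega|,|X_j|)>K)+\frac1{c_Kn},$$
and Eq. (13) transfers the claim to $X$.

For (c), as $\epsilon\to0$ the last $n'$ steps agree with those of the constant-$k$ chain. That chain starts from a tight family of laws whose parity is uniform and independent of $\omega$. It therefore converges to the stationary law, and Eq. (13) gives convergence of second moments.

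We now turn to the crowds. Put $\xi_i=(a_i-a_i')/2$ and $\Omega=\sum_i(a_i+a_i')/2$. Given the strategies, the tallies $x$ and the history $\mu$, the actions are independent and their sum has mean
$$\bar A=\Omega_\mu-\sum_i\lambda_i\xi_i^\mu\operatorname{sgn}(\xi_i\cdot x).$$
A hat will denote division by $\sqrt{N/2}$. Define $\Gamma_\mu(x)=g\sqrt{\pi P}\,\langle\xi^\mu\operatorname{sgn}(\xi\cdot x)\rangle$, where $\xi$ is distributed as $\xi_i$. We have $\sum_i\lambda_i^2\le\lambda N$ and $\lambda\le1.26\,gP^{-3/2}$. Hoeffding's inequality and a union bound then show that whp, for all $\mu$ and all integer $x$ with $\|x\|_\infty\le P$,
$$\big|\hat{\bar A}-\hat\Omega_\mu+\Gamma_\mu(x)\big|\le\sqrt{8\lambda Pm}\le4\sqrt{gm}\,P^{-1/4}.\tag{17}$$

The function $\Gamma_\mu$ is odd in $x_\mu$. For $x_\mu=j>0$ and $Y=\sum_{\nu\ne\mu}\xi^\nu x_\nu$,
$$\Gamma_\mu=\tfrac14g\sqrt{\pi P}\,[2\Pr(|Y|<j)+\Pr(|Y|=j)].$$
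Here $Y$ is the difference of two independent copies of a variable that lies in $(-|x|,|x|)$ with probability at least $3/4$. Cover this range by at most $3|x|/j$ disjoint intervals of length $j$. Cauchy–Schwarz gives $\Pr(|Y|<j)\ge3j/(16|x|)$. So for every $x\neq0$,
$$\Gamma_\mu\operatorname{sgn}x_\mu\ge\frac{g|x_\mu|}{7\sqrt R}.\tag{18}$$

Suppose now that $g$ is bounded, $\|x\|_\infty\le m$, and at least $P/m$ tallies equal $\pm1$. The characteristic function of $Y$ is $\prod_{\nu\ne\mu}\cos^2(sx_\nu/2)$. For $P^{-2/5}\le|s|\le\pi$ it is at most $e^{-(P/m-1)s^2/4}$. For smaller $|s|$ it equals $e^{-s^2|x|^2/4}[1+O(P^{-1/2})]$. Fourier inversion gives $\Pr(Y=y)=[1+O(P^{-1/2})]/(\sqrt\pi|x|)$ for $|y|\le m$, and so
$$\Gamma_\mu=gx_\mu/\sqrt R+O(P^{-1/5}).\tag{19}$$

To represent the noise, we attach to each history a stack [14] of independent normal variables $Z_{\mu,1},Z_{\mu,2},\dots$. At the $n$th visit to $\mu$ we generate $A_t$ as the $\Phi(Z_{\mu,n})$-quantile of its conditional law. Hoeffding's inequality then gives, for any $g$,
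$$|\hat A_t-\hat{\bar A}|\le2|Z_{\mu,n}|+3.\tag{20}$$

For bounded $g$ we can say more. Whp the conditional variance of $A_t$ is always within $\lambda N+\sqrt{Nm}$ of $N/2$. A standardized sum of independent, uniformly bounded variables with total variance $s^2$ lies within $O(1/s)$ of a normal variable in mean distance under quantile coupling [15]. So $\hat A_t-\hat{\bar A}-Z_{\mu,n}$ has mean modulus $O(P^{-3/2})$. In the same way we couple the independent $\hat\Omega_\mu$ to independent normal variables $\omega_\mu$. In the setting of (I), Markov's inequality and Eq. (17) show that whp, at every turn with $\|x\|_\infty\le P$,
$$\hat A_t=\omega_\mu+Z_{\mu,n}-\Gamma_\mu(x)+O(P^{-1/5}).\tag{21}$$

Real histories form a walk on the de Bruijn graph [10], and this constrains the number $v_\nu(t)$ of visits to $\nu$ before time $t$. Put $y=x(t)-x(0)$. Let $(\Pi y)_\nu$ be the average of $y$ over the two predecessors $(\pm1,\nu_1,\dots,\nu_{m-1})$ of $\nu$. History $\mu$ has produced the outcome $b$ exactly $(v_\mu+by_\mu)/2$ times. Hence
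$$v_\nu=(\Pi v)_\nu+\nu_m(\Pi y)_\nu+\delta_{\nu\mu_0}-\delta_{\nu\mu_t}.$$
Since $\Pi^m$ averages over all histories, $m$ iterations give
$$v_\nu(t)=\frac tP+\sum_{j=1}^m\nu_j(\Pi^{m-j+1}y)_\nu+e_\nu,\qquad|e_\nu|\le2,\tag{22}$$
where $e$ depends only on $\mu_0$ and $\mu_t$. The coefficient of $\nu_j$ depends only on $\nu_1,\dots,\nu_{j-1}$. The sum is therefore a martingale when $\nu$ is chosen uniformly.

We can now prove (I). Let $k$ solve Eq. (5) for the limiting $g$, fix $\epsilon<k/2$, and put $L=\ln m$. Let $c_1\le1/2$ be the stationary value of $\Pr(|X|=1)$ at coefficient $k/2$. Divide the run into $B\le m^{21}$ blocks of $\lfloor Pm^{-20}\rfloor$ turns, the last possibly shorter. To each block assign the value $\kappa=g/\sqrt R$ taken at its start. We claim that whp, at the start of every block,
$$\kappa\ge k-\epsilon,\qquad\text{and at least }c_1P/2\text{ tallies equal }\pm1.\tag{23}$$
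The second condition implies $\kappa\le k_2:=2g/\sqrt{c_1}$. The claim holds at $t=0$, because $R=\frac12+o(1)$, $\rho\ge\frac12$ and $H(k-\epsilon)<g^2$.

Put $W_\nu=|\omega_\nu|+\max_{n\le m^3}|Z_{\nu,n}|$. Whp all $W_\nu\le m^{2/3}$, and at most $Pm^{-100}$ histories have $W_\nu>L$. Call a turn *close* if $|\omega_\mu+Z_{\mu,n}-\kappa x_\mu|\le m^{-17}$. Each turn uses a fresh normal variable, so whp at most $Pm^{-10}$ turns are close.

Assume Eq. (23) for all blocks before a block boundary $t$. Induction over the turns before $t$ gives
$$|x_\nu|\le1+\frac{2(W_\nu+1)}k\le m,\qquad v_\nu<m^3,\qquad\hat A=\omega_\mu+Z_{\mu,n}-\kappa x_\mu+O(m^{-18}).\tag{24}$$
Indeed, the first bound gives the second by Eq. (22). It also shows that $R$ moves by $O(m^{-19})$ within a block, so Eqs. (19) and (21) give the third relation. That relation prevents any step that would break the first bound. In particular, every turn that is not close follows the rule (4).

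Next split $y$ in Eq. (22) according to whether $W_\nu\le L$. The part with $W_\nu\le L$ gives martingale increments $O(L)$, to which Azuma's inequality applies. The other part contributes at most $2Pm^{-98}$ in $\ell^1$ norm, since $\Pi$ is an $\ell^1$ contraction. Hence
$$|v_\nu(t)-t/P|\le\sqrt m\,L^2=o(\tau)\quad\text{for all but }Pm^{-90}\text{ histories.}\tag{25}$$

We cannot yet apply (a)–(c), because the times at which a history is visited depend on its own earlier outcomes. To remove this dependence we use Mykkeltveit's theorem [16]. It provides a set $S$ that meets every directed cycle of the de Bruijn graph, and whose size is the number of binary necklaces of length $m$. For large $m$, $|S|\le2P/m$. Enlarge $S$ to $S'$ by adding the histories at which a close turn has occurred, and those present at block boundaries up to and including $t$. Then $|S'|\le3P/m$. By Eqs. (24) and (25), $S'$ has been visited at most $K=\lceil7\tau P/m\rceil$ times.

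The *script* of the run up to $t$ consists of the set $S'$, the values $\kappa$ of the blocks, and the number of outcomes of each sign at each history of $S'$ in each block. Each $\kappa$ lies in $[k-\epsilon,k_2]$ and is fixed by the integer $|x|^2\le Pm^2$. The number of possible scripts is thus at most
$$B\sum_{j\le3P/m}\binom Pj\;(Pm^2+1)^B\binom{2PB+K}{K}=\exp\big[O(PLm^{\gamma-1})\big].\tag{26}$$

Fix any one of these scripts. The histories outside $S'$ span no cycle, so we can order them with predecessors first. We *replay* them in this order. In each block, $\nu$ receives one visit for each outcome $\nu_m$ produced by its predecessors in that block. These counts give a list of coefficients $\kappa_1,\dots,\kappa_n$ for $\nu$. We run Eq. (4) with this list and the data $(\omega_\nu,x_\nu(0),Z_{\nu,1},\dots)$, which gives the outcomes of $\nu$ in each block. If the script is that of the actual run, the replay reproduces the run outside $S'$.

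For a fixed script, the list for $\nu$ depends only on the data of earlier histories, and these are independent of the data of $\nu$. Consider the three quantities
$$\min(X_n^2,L^3),\qquad\mathbf 1(|X_n|=1),\qquad\frac1\tau\sum_{j\le\min(n,2\tau)}\min\big[(\omega+Z_j-\kappa_jX_{j-1})^2,L^3\big].$$
From each, subtract its mean computed with the list held fixed. The sum over $\nu\notin S'$ is then a martingale with increments at most $2L^3$. By Azuma's inequality, its modulus exceeds $Pm^{-(1-\gamma)/4}$ with probability at most $2\exp[-Pm^{-(1-\gamma)/2}/(8L^6)]$. This remains negligible after multiplication by Eq. (26). So whp the three sums are $o(P)$ for all scripts at once, including the actual one.

The truncations and the omitted histories are harmless. If $W_\nu\le L$, then $x_\nu^2$ and $\hat A^2$ are $O(L^2)$, so the cutoff $L^3$ is inactive and such histories in $S'$ contribute $O(L^2/m)$. The $O(Pm^{-90})$ histories that have $W_\nu>L$ or violate Eq. (25) are negligible by Eq. (24). Equation (13) removes the cutoff from the means. We conclude that $R(t)$, the fraction of tallies equal to $\pm1$, and $(\tau P)^{-1}\sum_{s<t}\hat A_s^2$ equal, up to a uniform $o(1)$, averages over $\nu$ of the corresponding means for the chain (4) with deterministic coefficients.

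Statement (a) now gives $R(t)\le\rho(k-\epsilon)+o(1)<g^2/(k-\epsilon)^2$. It also gives a fraction at least $c_1-o(1)$ of tallies equal to $\pm1$. This is Eq. (23) at time $t$, and the induction over blocks is complete.

We next bound $\kappa$ from above. Since $H$ is continuous and strictly increasing, there is $\delta>0$ such that $g/\sqrt{\rho(k')}\le k'-2\delta$ for all $k'\in[k+\epsilon,k_2]$. Suppose that $\kappa\le k'$ from some block boundary onward, and wait for any fixed fraction of the run. By Eq. (25), all but $o(P)$ histories receive a diverging number of visits in that time. Statement (b) then gives $\kappa\le k'-\delta$ for the rest of the run. Starting from $k_2$, finitely many such waits, of total length $\epsilon\tau P$, give $|\kappa-k|\le\epsilon$.

Finally, all but $o(P)$ histories receive $(1+o(1))\tau$ visits, of which $(\epsilon+o(1))\tau$ fall in this initial period. By Eq. (13) those visits contribute $O(\epsilon)$ to $8\sigma^2/N=(\tau P)^{-1}\sum_t\hat A_t^2$. Applying (c) to the others and letting $\epsilon\to0$ proves Eq. (6).

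For random histories we condition on the sequence $\mu_t$ and take $S=\emptyset$. The lists are then fixed by the values $\kappa$ alone. Chernoff's bound supplies Eq. (25) and $v_\nu<m^3$, and the rest is unchanged. This proves (I).

To prove (II), put $k=g/28$ and $U_{\mu,n}=|\hat\Omega_\mu|+2|Z_{\mu,n}|+3$. As long as $R\le4$, Eqs. (17), (18) and (20) give, whenever $x_\mu\ne0$,
$$-\hat A_t\operatorname{sgn}x_\mu\ge k|x_\mu|-U_{\mu,n}.\tag{27}$$
As in Eq. (13), $|x_\nu|\le1+Q_\nu(v_\nu)$, where $Q_\nu(n)=\max_{0\le i<n}(U_{\nu,n-i}/k-i)_+$. The $Q_\nu$ are independent for different $\nu$. For $k\ge1$ the variables $kQ_\nu(n)$ have uniformly Gaussian tails. Hence, for each fixed vector $v$,
$$\Pr\Big(\sum_\nu Q_\nu(v_\nu)^2>P\Big)\le e^{(C-c_2k^2)P}$$
with absolute constants $C,c_2>0$.

Consider the first time $t$ at which $R>4$. Then $|x(t)|\le2\sqrt P+1$ and $\sum_\nu Q_\nu(v_\nu)^2>P$. By Eq. (22), $v(t)$ is determined by $t$, $\mu_t$ and $x(t)$, which take only $e^{O(P)}$ values. For large $g_0$, a union bound shows that whp $R\le4$ throughout the run.

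Equation (22) now gives $\|v-\tau\|_2\le3\sqrt{mP}+2\sqrt P$ at the end of the run. For large $g_0$, whp at most $10^{-4}P$ histories have $|\hat\Omega_\mu|>k/6$. By Cauchy–Schwarz they occupy at most 5% of the turns. Whp at most another 5% of the turns have $2|Z|+3>k/3$. Among successive visits to a history, at least every second one finds $x_\mu\ne0$. So at least a third of all turns have $|\hat A_t|\ge k/2$ by Eq. (27). Thus $8\sigma^2/N\ge k^2/12$, which proves (II).

We can now compare our result with Eq. (1). The leading term $F=g^2$ of Eq. (9) reads
$$\sigma=(1-2q\theta)\frac N{\sqrt{4\pi P}}.$$
This is the prefactor law of Ref. [3], with the constant that appears in Ref. [7]. By Eqs. (9) and (10), the correction is exponentially small in $(g-1)^{-2}$ as $g\to1$. For large $g$, however, $k\sim\sqrt2g$ and $\eta$ becomes standard normal. Equation (9) then gives $F=g^2-(\sqrt{2/\pi}+o(1))\,g$. Hence $F/g^2$ is not constant, and no choice of $\sigma_0$ makes Eq. (1) exact.

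The crossing of the coin-toss value lies where the correction is still very small. If $g^2\le2$, then $k\le2$ by Eq. (8), and $F\le2.03$ by Eq. (9). Whenever $F\le2.03$, Eq. (10) gives $k\le1.41$, and Eq. (9) then gives $|F-g^2|<2\times10^{-4}$. So $F<2$ for $1<g^2\le1.9998$, and $F>2$ for $g^2\ge2.0002$.

This fixes the phase boundary for real histories, with the start and run length of (I). Put $\lambda_c=\sqrt{\pi P/N}$, so that $g=\sqrt2\lambda/\lambda_c$. The run is whp better than random if $0.71\lambda_c\le\lambda\le0.9999\lambda_c$. It is whp worse than random for every $\lambda\ge1.0001\lambda_c$. For the latter claim, pass to a subsequence and use (I) if $g$ converges, or (II) if $g$ diverges. As $\theta$ varies, $\lambda$ covers the interval $[1-q,1]$. Therefore
$$q_c^*=1-\lambda_c,\qquad q_c(\theta)=\frac{1-\lambda_c}{2\theta},\qquad\theta_c^*=\frac{1-\lambda_c}2,\tag{28}$$
with a relative uncertainty of at most $10^{-4}$ in $\lambda_c$. Here $q_c(\theta)$ is the boundary at fixed $\theta$, and $\theta_c^*$ is the value of $\theta$ below which no concentration beats coin tossing.

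Several cases remain open. The results are asymptotic, so they do not cover the values $N=101$, $m=2$ simulated in Ref. [3], or the limit at fixed $P/N$. Statement (I) excludes $g\le1$, and Eq. (26) restricts it to runs in which each history recurs about $m^\gamma$ times with $\gamma<1$. For the blank start we have proved only (II). It shows that $q<1-g_0\sqrt{\pi P/2N}$ is worse than random at every $\theta$, but it does not give the sharp constant. In that start the parity of each tally is tied to its number of visits. Such parity effects underlie the oscillation of period $2^{m+1}$ studied in Refs. [11,17], so we do not expect Eq. (6) to hold there unchanged.

To summarize, we have obtained the volatility of a crowded, mixed population directly from the dynamics, for any distribution of error probabilities. The result holds for single runs and determines the critical concentration to four digits. With scrambled initial scores, real and random histories give the same limit. The replay argument uses little about the chain (4), and it may also apply to other payoffs and selection rules.

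&nbsp;

[1] D. Challet and Y.-C. Zhang, Physica A **246**, 407 (1997).

[2] A. Cavagna, J.P. Garrahan, I. Giardina and D. Sherrington, Phys. Rev. Lett. **83**, 4429 (1999).

[3] P. Jefferies, M. Hart, N.F. Johnson and P.M. Hui, cond-mat/0005043.

[4] M. Hart, P. Jefferies, N.F. Johnson and P.M. Hui, cond-mat/0006141.

[5] A.C.C. Coolen, J.A.F. Heimel and D. Sherrington, cond-mat/0106635. Our splitting of strategies into sums and differences is the standard one, also used there.

[6] A.C.C. Coolen, J. Phys. A **38**, 2311 (2005).

[7] G. Acosta, I. Caridi, S. Guala and J. Marenco, arXiv:1101.5828. They compute the crowd size exactly for tallies in $\{-1,0,1\}$, a special case of our $\Gamma_\mu$.

[8] R. Manuca, Y. Li, R. Riolo and R. Savit, Physica A **282**, 559 (2000).

[9] A. Cavagna, Phys. Rev. E **59**, R3783 (1999).

[10] D. Challet and M. Marsili, Phys. Rev. E **62**, 1862 (2000).

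[11] K.H. Ho, W.C. Man, F.K. Chow and H.F. Chau, cond-mat/0411554.

[12] W.J. Dixon and A.M. Mood, J. Am. Stat. Assoc. **43**, 109 (1948). The Fourier series in our Eq. (12) is the classical one behind Sheppard's corrections for rounding.

[13] M.R. Sampford, Ann. Math. Stat. **24**, 130 (1953).

[14] P. Diaconis and W. Fulton, Rend. Sem. Mat. Univ. Politec. Torino **49**, 95 (1991).

[15] L. Goldstein, Ann. Probab. **38**, 1672 (2010).

[16] J. Mykkeltveit, J. Combin. Theory B **13**, 40 (1972).

[17] P. Jefferies, M.L. Hart and N.F. Johnson, cond-mat/0103259.
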